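\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title[Wave selection in a flux limited Fisher--KPP equation]{Front location, wave selection and shock formation in a flux limited Fisher--KPP equation of porous media type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flux limited porous media equation with a Fisher--KPP reaction has a half line of traveling waves, the slower of which are discontinuous. We determine their role in the Cauchy problem on the line. For every datum with values in $[0,1]$, the time at which the front reaches a point is given by an explicit integral, up to an error bounded independently of the point and of the datum. From this we obtain necessary and sufficient conditions for convergence to each wave, both in shape and with a fixed phase. Solutions attracted by a discontinuous wave carry true jumps at a set of times of density one, even if the datum is positive and analytic.
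\end{abstract}

\maketitle

\section{Introduction, traveling waves, main results}

Traveling waves matter in reaction--diffusion models because other solutions come to resemble them. For the classical equation of Fisher and Kolmogorov--Petrovskii--Piskunov \cite{KPP} this is well understood. The tail of the datum selects the wave and fixes its position \cite{Br,Lau,Uch}, and heavy tails make the front accelerate \cite{HR}; see \cite{BPT} for a related free boundary problem. With porous media diffusion, convergence to the slowest wave is studied in \cite{Bi,DQZ,Ga,KR}.

We are concerned with the equation
\begin{equation}\label{eq}
u_t=\nu\Bigg(\frac{u^m u_x}{\sqrt{u^2+\frac{\nu^2}{c^2}u_x^2}}\Bigg)_x+F(u),\qquad t>0,\ x\in\R,\qquad m>1,
\end{equation}
whose flux, proposed by Rosenau \cite{Ro}, saturates at large gradients. Calvo, Campos, Caselles, S\'anchez and Soler \cite{CCCSS} constructed its traveling waves and discovered that the slower ones contain shocks. In Section 3.1 of their paper they raise two problems, supported by numerical experiments. The first is whether these waves are stable and attract other solutions. The second is how saturation creates shocks, and what part the reaction plays in it.

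For $m=1$, Calvo, Campos and Oliver-Bonafoux \cite{CCO} have recently identified the invasion speed with the minimal wave speed. Their proof uses the preservation of log-concavity. They point out that it does not apply to \eqref{eq}, and they leave convergence to the profiles open. As for shocks, there is numerical evidence for \eqref{eq} with $F=0$ in \cite{CCM,CKR}, and there are proofs for related operators in \cite{BDP,GMP}.

Here we answer both questions in the Fisher--KPP case $F'(0)>0$. The data need not be monotone, regular or localized, and every wave is covered, including those with an interior shock.

\subsection{Hypotheses on the reaction}
Rescaling $t$ and $x$, we take $\nu=c=1$ and write $a(u,p)=u^mp/\sqrt{u^2+p^2}$. We assume
\[
F\in C^{1,\alpha}([0,1]),\quad F(0)=F(1)=0,\quad F>0\text{ in }]0,1[,\quad \kappa:=F'(0)>0>F'(1),
\]
and put $L=\max|F'|$. Neither concavity nor the bound $F(u)\le\kappa u$ is required.

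\subsection{Entropy solutions and traveling waves}
Let $\X$ be the set of measurable $f:\R\to[0,1]$, with the topology of $L^1_{\rm loc}$. Integrable data in $\X$ have a unique entropy solution \cite{ACM2,ACM3,CCCSS}. We show in the Appendix that this flow has a unique continuous extension $S_t$ to $\X$. By the \emph{solution} with datum $f$ we mean $u(t)=S_tf$. It is the increasing limit of the entropy solutions with data $f\1_{[-n,n]}$.

We use the following facts from \cite[Theorem 1.4, Sections 2 and 3]{CCCSS}. There are speeds $0<\sigma_*<\sigma_{smooth}$, the first denoted there by $\sigma_{ent}$. For each $\sigma\ge\sigma_*$ there is an entropy solution $U_\sigma(x-\sigma t)$, with null flux at infinity, which decreases from $1$ to $0$. Where it is positive it is smooth with $U_\sigma'<0$, except at one point at most. The ratio $|U_\sigma'|/(1-U_\sigma)$ has a finite positive limit at $-\infty$. Moreover:
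\begin{itemize}
\item If $\sigma\ge\sigma_{smooth}$, the profile is continuous.
\item If $\sigma<\sigma_{smooth}$, it jumps from $u^+(\sigma)$ down to $u^-(\sigma)$. The flux $a$ equals $-(u^\pm)^m$ on the two sides, and $\sigma=((u^+)^m-(u^-)^m)/(u^+-u^-)$.
\item The slowest profile $U_*:=U_{\sigma_*}$ jumps from $\omega:=\sigma_*^{1/(m-1)}$ to $0$. We place this jump at the origin.
\item If $\sigma>\sigma_*$, then $U_\sigma>0$ and $U_\sigma'/U_\sigma\to-\kappa/\sigma$ at $+\infty$.
\end{itemize}
Throughout the paper we write
\[
\lambda=\kappa/\sigma,\qquad \ell=\kappa/\sigma_*,\qquad A_\sigma=(\ell^2-\lambda^2)/(2\ell).
\]
Integrating the wave equation gives $\sigma U_\sigma+a(U_\sigma,U_\sigma')=\int_\xi^\infty F(U_\sigma)$, so $\int_\R F(U_\sigma)=\sigma$. For $\sigma>\sigma_*$ the same identity shows that $U_\sigma/\int_\xi^\infty U_\sigma\to\lambda$ exponentially fast. We can therefore translate the profile so that $U_\sigma(\xi)\sim A_\sigma e^{-\lambda\xi}$ at $+\infty$.

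\subsection{The main theorem}
To a nonzero $f\in\X$ we associate
\[
P_f(x)=\int_\R e^{-\ell|x-y|}f(y)\,dy,\qquad \tau(x)=-\frac1\kappa\log P_f(x),\qquad
\pi_x(dy)=\frac{e^{-\ell|y|}f(x+y)\,dy}{P_f(x)} .
\]
Note that $|\tau'|\le1/\sigma_*$. We regard $\pi_x$ as a probability measure on the compact line $[-\infty,+\infty]$, with weak convergence. To the waves we associate
\[
\pi^\sigma=A_\sigma e^{-\ell|y|-\lambda y}\,dy\quad(\sigma>\sigma_*),\qquad \pi^{\sigma_*}=\delta_{-\infty}.
\]

\begin{theorem}\label{main}
Let $f\in\X$ be nonzero and let $u(t)=S_tf$.
\begin{itemize}
\item[i)] Location: there are $C,\gamma>0$, depending only on $m$ and $F$, such that for all $t\ge1$ and a.e.\ $x\in\R$,
\[
u(t,x)\le Ce^{-\gamma(\tau(x)-t)},\qquad 1-u(t,x)\le Ce^{-\gamma(t-\tau(x))}.
\]
\item[ii)] Selection: let $\sigma\ge\sigma_*$ and $x\to+\infty$. Then $\pi_x\to\pi^\sigma$ if and only if $\tau(x)\to\infty$ and every $L^1_{\rm loc}$ limit point of $(t,y)\mapsto u(\tau(x)+t,x+y)$ is a translate of $U_\sigma(y-\sigma t)$. If $\sigma>\sigma_*$, the limit is then $U_\sigma(y-\sigma t)$ itself.
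\item[iii)] Basins of attraction: as $t\to\infty$, in $L^1_{\rm loc}$,
\begin{enumerate}
\item for $\sigma>\sigma_*$ and $h\in\R$, $u(t,\cdot+\sigma t)\to U_\sigma(\cdot-h)$ if and only if
\[
\int_x^\infty f(y)\,dy\sim\int_x^\infty U_\sigma(y-h)\,dy\qquad\text{as }x\to+\infty;
\]
\item $u(t,\cdot+\sigma_*t)$ converges to a translate of $U_*$ if and only if
\[
\int_0^\infty e^{\ell y}f(y)\,dy<\infty .
\]
\end{enumerate}
\item[iv)] Shocks: suppose that $\pi_x\to\pi^\sigma$ with $\sigma_*\le\sigma<\sigma_{smooth}$. Given $\delta>0$, let $G$ be the set of times at which $u$ has a jump with left and right limits within $\delta$ of $u^+(\sigma)$ and $u^-(\sigma)$. Then $|[t,t+1]\setminus G|\to0$ as $t\to\infty$.
\item[v)] Uniqueness: if $f\not\equiv1$ and $u(t,x)=f(x-\sigma t)$ for some $\sigma\in\R$, then $|\sigma|\ge\sigma_*$ and $f=U_{|\sigma|}$ up to translation and reflection.
\end{itemize}
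\end{theorem}

By i) and Lemma \ref{point}, the convergence in iii) also holds in $L^1(\{x>0\})$, and uniformly on $\{x>0\}$ outside any fixed neighborhood of the moving jump. Part v) removes the piecewise smoothness assumed in the uniqueness theorem of \cite{CCCSS}.

\begin{remark}
The analytic datum $f(x)=1/(1+e^{kx})$ selects the speed $\max(\sigma_*,\kappa/k)$. If $0<k\le\kappa/\sigma_{smooth}$, the solution approaches a continuous wave uniformly on $\{x>0\}$. If $k>\kappa/\sigma_{smooth}$, it loses continuity in finite time, and for $k<\ell$ the shock joins two positive values. Thus the reaction imposes a speed through the tail, and a shock results when no continuous profile has that speed.
\end{remark}

\begin{remark}
If $f(x)\sim x^be^{-\ell x}$, the limiting shape is $U_*$ for every $b\in\R$. The front lies at $\sigma_*t+\frac{b+1}{\ell}\log t+O(1)$ if $b>-1$, and at $\sigma_*t+\frac1\ell\log\log t+O(1)$ if $b=-1$. Its phase converges if $b<-1$. Part i) applies equally to accelerating fronts, and to lacunary data that generate infinitely many fronts.
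\end{remark}

We do not treat $F'(0)=0$ or higher dimensions, and we do not claim in iv) that $G$ contains every large time.

\subsection{Outline of the paper}
Section \ref{sec2} combines the steepness comparison of \cite{KPP} with the mass balance. It shows that any front produces mass at rate at least $\sigma_*$, up to an integrable error. Section \ref{sec3} proves i). The central point is that a front which absorbs a small mass advances by an amount comparable to that mass, however irregularly it is distributed. Section \ref{sec4} proves two Liouville theorems and deduces ii)--v). Our use of measures on a compactified space is inspired by Hamel and Nadirashvili \cite{HN}, whose measures live on a set of wave speeds and directions. The Appendix contains the properties of the flow that are used throughout, and its three lemmas may be read first.

Pointwise inequalities hold for every $t$ and a.e.\ $x$. Except in Section \ref{sec4}, or when stated otherwise, the positive constants $C,c,\gamma$ depend only on $m$ and $F$.

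\section{Steepness and spreading}\label{sec2}

A function has \emph{sign pattern} $(-,+)$ if, for some $\xi\in[-\infty,+\infty]$, it is $\le0$ a.e.\ to the left of $\xi$ and $\ge0$ a.e.\ to the right. A \emph{profile} is a nonincreasing $V\in\X$ with $V-\1_{x<0}\in L^1$, and we put $Y_V(s)=\sup\{x:V(x)>s\}$ for $0<s<1$. We write $f\prec V$ if $f-V(\cdot-h)$ has sign pattern $(-,+)$ for every $h$. This relation is closed under $L^1_{\rm loc}$ limits, and the flow preserves it by Lemma \ref{flow}. For two profiles, $V_1\prec V_2$ means that $Y_{V_2}-Y_{V_1}$ is nondecreasing. Since $\int F(V)\,dx=\int F\,|dY_V|$, in that case
\begin{equation}\label{prod}
\int F(V_1)-\int F(V_2)=\int_0^1F\,d(Y_{V_2}-Y_{V_1})\ge0 .
\end{equation}
Let $H(t)=S_t\1_{x<0}$. Every $f\in\X$ satisfies $f\prec H(0)$. Hence $S_tf\prec H(t')$ whenever $0\le t'\le t$.

\begin{lemma}\label{heav}
There is a left continuous function $X$ such that $H(t)=0$ on $]X(t),\infty[$ and $H(t)\ge U_*(\cdot-X(t))$. The function $X(t)-\sigma_*t$ is nondecreasing and bounded. The defect $\Delta(t)=\sigma_*-\int F(H(t))$ is nonnegative and integrable on $]0,\infty[$, and $\|H(t,\cdot+X(t))-U_*\|_1\le C\Delta(t)$.
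\end{lemma}

\begin{proof}
Since $U_*\prec H(t)$, the function $\eta=Y_{H(t)}-Y_{U_*}$ is nondecreasing. On $]0,\omega[$ it is also nonincreasing, because $Y_{U_*}=0$ there. Its constant value $X(t)$ on that interval has the two properties in the first sentence. Comparison with the wave gives $X(t+h)\ge X(t)+\sigma_*h$, and left continuity follows from the continuity of $H$ in $L^1_{\rm loc}$.

By \eqref{prod}, $\Delta=\int F\,d\eta\ge c\int(1-s)\,d\eta=c\|H(t,\cdot+X(t))-U_*\|_1$. Finally, the mass balance gives
\[
0\le X(t)-\sigma_*t\le\int\big(H(t)-U_*(\cdot-\sigma_*t)\big)=C-\int_0^t\Delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{cross}
Let $V$ be $H(t)$ or $U_*$, let $f\prec V$ and $\omega<s<1$. Suppose that an interval $J$ contains a set of positive measure where $f>s$ and, to its right, one where $f<\omega$. Then
\begin{equation}\label{distr}
|J\cap\{s_1<f\le s_2\}|\ge|\{s_1<V\le s_2\}|\qquad(\omega\le s_1<s_2\le s).
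\end{equation}
In particular, for $V=H(t)$ we have $\int_JF(f)\ge\sigma_*-\Delta(t)-C(1-s)$.
\end{lemma}

\begin{proof}
There are $x_2\le x_1$ in $J$ with the following properties: $s_1<f\le s_2$ between them, $\{f>s_2\}$ has positive measure in every left neighborhood of $x_2$, and $\{f\le s_1\}$ has positive measure in every right neighborhood of $x_1$. If $x_1-x_2<Y_V(s_1)-Y_V(s_2)$, some translate of $V$ takes its values in $]s_1,s_2]$ on a neighborhood of $[x_2,x_1]$. This contradicts $f\prec V$ and proves \eqref{distr}. The last assertion follows from $|dY_{H(t)}|\le|dY_{U_*}|$ and $\int_{\{U_*>s\}}F(U_*)\le C(1-s)$.
\end{proof}

\begin{proposition}\label{spread}
If a solution satisfies $\int_{x_0-2}^{x_0+2}u(t_0)\ge c_0>0$, then
\[
1-u(t,x)\le C(c_0)\,e^{-\gamma(t-t_0-|x-x_0|/\sigma_*)} .
\]
\end{proposition}

\begin{proof}
Take $t_0=x_0=0$.

\emph{Step 1: a plateau appears.} By Lemma \ref{heav} we can fix $t_*>0$ and $s<1$ such that $\frac12<H(t_*)\le s$ on an interval of length $7$. For $t\ge t_*$ we have $u(t)\prec H(t_*)$. So if $\{u(t)>s\}$ has positive measure in $]x-1,x[$, then $u(t)\ge\frac12$ on $]x,x+6[$.

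Choose $\eta>0$ with $F(u)\ge2\eta u$ on $[0,s]$, and let $M(t)=\int u(t)e^{-\eta|x|}$. The flux is bounded by $u$, so $M'\ge\int(F(u)-\eta u)e^{-\eta|x|}$. In particular $M(t_*)\ge cc_0$. If $u\le s$ on $[t_*,T]\times[-D,D]$, then $M'\ge\eta M-4e^{-\eta D}$ on $[t_*,T]$. For $D$ and $T$ large in terms of $c_0$, this contradicts $M\le2/\eta$. Thus $u\ge\frac12$ on an interval of length $6$ within a bounded time and distance. It now suffices to prove the estimate for $v(t)=S_t(\frac12\1_{[-1,1]})$.

\emph{Step 2: the delay is bounded.} The function $v$ is even and nonincreasing in $|x|$. By Step 1, $v(T)\ge\frac12$ on $[-3,3]$ for some $T>0$. By iteration, $v(kT)\ge\frac12$ on $[-2k,2k]$. Apply Lemma \ref{point}(c) from a time $kT$ close to $(1-\delta)t$, with $\delta$ small and fixed. This gives $v(t)\ge1-Ce^{-\gamma t}$ on $[-1,1]$. Also, $v(t)=0$ for $|x|>X(t)+1$, by comparison with $H$. Lemma \ref{cross} on each half line yields
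\[
\frac{d}{dt}\int v\ge2\sigma_*-2\Delta(t)-Ce^{-\gamma t}.
\]
Hence $\int_{|x|<X(t)+1}(1-v)\le C$, and by monotonicity $v\ge\frac12$ for $|x|\le\sigma_*t-C$. When $d=t-|x|/\sigma_*$ is large, Lemma \ref{point}(c), centered at $x$ and applied from time $t-\delta d$, gives $1-v(t,x)\le Ce^{-\gamma d}$.
\end{proof}

\section{Location of the front}\label{sec3}

\subsection{The upper bound}
A pointwise supersolution would respond to the height of the tail, whereas we need a bound in terms of its mass. We therefore build a barrier for the mass by which $u$ exceeds a translated front, regarded as a function of the translation.

\begin{proposition}\label{barrier}
There are $p_0,C>0$ with the following property. Let $V(t)$ be $H(t)$ or $U_*(\cdot-\sigma_*t)$, and let $X_V(t)$ be the position of its jump to zero. Let $u$ be a solution that is even about $x=b>0$, and set
\[
E(t,h)=\int_{-\infty}^b\big(u(t,x)-V(t,x-h)\big)^+dx .
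\]
Let $k\in C^1([0,\infty[)$ be positive, with $|k'|\le\ell k/2$ and $\int_0^\infty k\le p\le p_0$. Suppose that, for $0\le h\le b$, the function $u(0)-V(0,\cdot-h)$ has sign pattern $(-,+)$ and $E(0,h)\le e^{-\ell h}k(h)$. Then, as long as $X_V(t)\le b-2$,
\[
E(t,h)\le Cp\,e^{-\ell h}\qquad\text{for }Cp\le h\le b-X_V(t).
\]
\end{proposition}

\begin{proof}
Fix $T$ with $X_V(T)\le b-2$. We work in the compact set $K=\{0\le t\le T,\ 0\le h\le b-X_V(t)\}$. The function $E$ is continuous, and it is nonincreasing and $1$-Lipschitz in $h$. With $W(t,x)=\int_x^bu(t)$ we have $E(t,h)\ge W(t,X_V(t)+h)$.

\emph{Step 1: for $h\le1$, $e^{-Lt}E(t,h)$ is nonincreasing on $[0,T]$.} Use the $L^1$ comparison on $]-\infty,b[$ for the viscous equation \eqref{visc}. The flux of $u^\eps$ at $b$ vanishes by symmetry. The flux of $V^\eps(t,\cdot-h)$ at $b$ has one sign, and its time integral is at most $\int_b^\infty V^\eps(T,\cdot-h)$ in absolute value. This tends to $0$ with $\eps$.

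\emph{Step 2: contact with a small slope.} Let $\Phi\in C^1$ and $(t,h)\in K$, with $t,h>0$. Suppose that $E\le\Phi$ in $K$ up to time $t$, that $E(t,h)=\Phi(t,h)>0$, and that $s:=-\Phi_h(t,h)\in[0,\omega[$. We claim that
\begin{equation}\label{contact}
\Phi_t(t,h)\le s^m-\sigma_*s+R,\qquad R:=\int_{X_V(t)+h}^bF(u(t)).
\end{equation}
Suppose that $u(t)>V(t,\cdot-h)$ on a set of positive measure to the left of $X_V(t)+h$. By the sign pattern, $u(t)\ge V(t,\cdot-h)\ge\omega$ just to the left of that point. Then $E(t,h-d)\ge E(t,h)+\omega d$ for small $d>0$, contrary to $s<\omega$. Therefore $E(t,h)=W(t,X_V(t)+h)$, and in particular $X_V(t)+h<b$.

For $(t',x)$ near $(t,X_V(t)+h)$ with $t'\le t$, put $h'=x-X_V(t)+\sigma_*(t-t')$. Lemma \ref{heav} gives $X_V(t')+h'\le x$, so $W(t',x)\le E(t',h')\le\Phi(t',h')$. Now Lemma \ref{visco}(a) gives \eqref{contact}.

\emph{Step 3: the barrier.} Let $\beta=\min\{1,(m-1)\ell,\alpha\ell/(m+2)\}$ and $\Phi=\Gamma+\rho$, where
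\begin{gather*}
\Gamma=\exp\big(\Lambda(1-e^{-t}+e^{-\beta h})-\ell h\big)\,k(\sigma_*t+h),\\
\rho=\frac{((h_0(t)-h)^+)^2}{2\delta},\qquad h_0(t)=\delta^{1/3}+L\delta t+\Lambda_1\int_0^tk(\sigma_*t')\,dt' .
\end{gather*}
We choose $\Lambda$ large, then $\Lambda_1$ large, then $p_0$ small, all depending only on $m$ and $F$. Finally we take $\delta$ small. Then $h_0<1$ on $[0,T]$. The hypotheses give $k\le\ell p/2$. We also have $\Gamma_h<0$, $\Gamma_t\ge-\kappa\Gamma/2$, $\Gamma\le e^{2\Lambda}k(\sigma_*t)$, and
\begin{equation}\label{gam}
\Gamma_t+\sigma_*|\Gamma_h|=\big(\kappa+\Lambda e^{-t}+\Lambda\sigma_*\beta e^{-\beta h}\big)\Gamma .
\end{equation}
Put $s_0=(\sigma_*/m)^{1/(m-1)}<\omega$, so that $s^m-\sigma_*s$ decreases on $[0,s_0]$. For $p_0$ small,
\[
\Gamma\le e^{-\ell h},\qquad|\Gamma_h|\le s_0/2,\qquad|\Gamma_h|^m\le e^{-\beta h}\Gamma .
\]

We have $E<\Phi$ at $t=0$, and also at $h=0$ when $\delta$ is small. Suppose that there is a first contact point $(t,h)\in K$, and put $r=-\rho_h$ there. If $r>0$ then $h<1$, and $r\le1$ because $E$ is $1$-Lipschitz. Thus $\rho\le\delta r$ and $\rho_t\ge\Lambda_1k(\sigma_*t)r+L\rho$.

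If $r\ge s_0/2$, then
\[
\Phi_t-L\Phi\ge\big(\Lambda_1s_0/2-(L+\kappa/2)e^{2\Lambda}\big)k(\sigma_*t)>0,
\]
contrary to Step 1.

If $r<s_0/2$, Step 2 gives $\Gamma_t+L\rho\le|\Gamma_h|^m-\sigma_*|\Gamma_h|+R$. We claim that, with $C$ independent of $\Lambda$,
\begin{equation}\label{Rb}
R\le L\rho+\big(\kappa+Ce^{-t}+Ce^{-\beta h}\big)\Gamma .
\end{equation}
If $t\le1$ or $h\le2$, this follows from $R\le L\Phi$. Otherwise, let $X_V(t)+h\le x\le b$ and $t-1\le t'\le t$. By symmetry,
\[
\int_{x-1}^{x+1}u(t')\le2E(t',h-1)\le2\Gamma(t',h-1)\le Ce^{-\ell h}.
\]
Lemma \ref{point}(b) gives $u(t,x)\le Ce^{-\ell h/(m+2)}$, and \eqref{Rb} follows from $F(u)\le(\kappa+Cu^\alpha)u$. For $\Lambda$ large these inequalities contradict \eqref{gam}.

Hence $E<\Phi$ in $K$, and we let $\delta\to0$.
\end{proof}

\begin{proposition}\label{tail}
Let $u(t)=S_tf$ and $Z(t,x)=e^{\kappa t}P_f(x)$. Then
\begin{equation}\label{up}
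\int_{x-1}^{x+1}u(t)\le CZ(t,x),\qquad u(t,x)\le\frac{CZ(t,x)^{1/(m+2)}}{\min(1,t)} .
\end{equation}
Moreover, there is $\theta\in\,]0,1[$ such that, for every compactly supported Lipschitz function $\psi$,
\begin{equation}\label{trace}
\Big|\int u(t,x+y)\psi(y)\,dy-e^{\kappa t}\int f(x+y)\psi(y)\,dy\Big|\le C_\psi Z(t,x)^{1+\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Replace $f$ by the maximum of $f$ and its reflection about $x$. This at most doubles $P_f(x)$. Translate so that $x$ becomes the point $b$ determined by $\frac2\ell e^{\ell b}P_f(b)=p_0$, where we may assume $Cp_0\le1$ in Proposition \ref{barrier}. The function
\[
k(h)=\int_{-\infty}^be^{-\ell|h-y|/2+\ell y}f(y)\,dy
\]
has integral $p_0$ over $\R$, and $\int_h^bf\le e^{-\ell h}k(h)$. If $X(t)>b-2$, then $Z(t,b)\ge c$ and the first estimate is trivial. Otherwise it follows from Proposition \ref{barrier} with $V=H$ and $h=b-X(t)-1$. The second estimate follows from Lemma \ref{point}(b) with $r=\min(1,t)$.

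Put $\beta_0=\min(\alpha,m-1,\frac12)$ and $\theta=\beta_0/(m+2)$. Both the flux and $F(u)-\kappa u$ are bounded by $Cu^{1+\beta_0}$. Hence \eqref{up} gives
\[
\Big|\frac d{dt}\Big(e^{-\kappa t}\int u(t,x+y)\psi(y)\,dy\Big)\Big|\le C_\psi\min(1,t)^{-\beta_0}P_f(x)Z(t,x)^\theta .
\]
Integrating in time we obtain \eqref{trace}.
\end{proof}

Since $Z=e^{\kappa(t-\tau(x))}$, this proves the first inequality in Theorem \ref{main} i).

\subsection{The lower bound}
Let $\omega_0=(\sigma_*/2)^{1/(m-1)}$ and $\chi(y)=\min(1,y^+/4)$. The next lemma says that the absorbed mass adds to the mass produced by the front.

\begin{lemma}\label{mass}
Let $t_1\ge1$, and let $\xi(t)$ be affine with slope $\sigma_*$ and $\xi(t_1)\ge x_1+10$. Suppose that
\begin{itemize}
\item $1-u(t)\le C_0e^{-\gamma(t-t_1)}$ on $[x_1-1,x_1+5]$ for $t\ge t_1-1$;
\item $u(t)\le\omega_0$ on $[\xi(t)-5,\xi(t)]$ for $t_1\le t<t_2\le\infty$.
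\end{itemize}
Then $N(t)=\int u(t,x)\chi(x-x_1)\chi(\xi(t)-x)\,dx$ satisfies, on $]t_1,t_2[$,
\[
N'\ge\sigma_*+\frac{\sigma_*}8\int_{\xi-4}^{\xi}u-g,\qquad\text{where }g\ge0,\quad\int_{t_1}^{t_2}g\le C(C_0).
\]
\end{lemma}

\begin{proof}
With the flux $z$ of Lemma \ref{flow}(b),
\[
N'\ge\int_{x_1+4}^{\xi-4}F(u)-\frac14\int_{x_1}^{x_1+4}z+\frac14\int_{\xi-4}^\xi(\sigma_*u+z).
\]
By Lemma \ref{cross}, the first term is at least $\sigma_*-\Delta(t)-CC_0e^{-\gamma(t-t_1)}$. The second is absolutely integrable in time by Lemma \ref{flow}(b). In the third, $|z|\le u^m\le\sigma_*u/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main} i)]
\emph{Step 1: the true arrival time.} For every sufficiently small constant $c_1>0$,
\begin{equation}\label{grow}
\int_{x-2}^{x+2}u(t)\ge\frac12\min\Big(c_1,\ e^{\kappa t}\int_{x-1}^{x+1}f\Big).
\end{equation}
To see this, replace $f$ by the multiple of $f\1_{[x-1,x+1]}$ whose mass times $e^{\kappa t}$ equals the minimum. Then apply \eqref{trace} with $\1_{[-1,1]}\le\psi\le\1_{[-2,2]}$.

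Let $T(x)$ be the first time at which $\int_{x-2}^{x+2}u\ge c_1/2$. By Proposition \ref{spread} it is finite, and
\begin{equation}\label{Tlip}
1-u(t,x)\le Ce^{-\gamma(t-T(y)-|x-y|/\sigma_*)},\qquad T(x)\le T(y)+\frac{|x-y|}{\sigma_*}+C .
\end{equation}
Lemma \ref{point}(b) and \eqref{grow} show that, for $c_1$ small and fixed,
\begin{equation}\label{Tsmall}
u(t,x)\le\omega_0\quad\text{if }1\le t\le T(x),\qquad e^{\kappa T(x)}\int_{x-1}^{x+1}f\le2 .
\end{equation}
In view of \eqref{Tlip}, we must prove $T\le\tau+C$. By translation and reflection it is enough to show
\begin{equation}\label{goal}
\int_{-\infty}^0e^{\ell y}f(y)\,dy\le Ce^{-\kappa T(0)} .
\end{equation}

\emph{Step 2: intervals of nearly constant phase.} Let $\Theta(x)=\inf_{y\le x}(T(y)-y/\sigma_*)$. This function is nonincreasing and tends to $+\infty$ at $-\infty$. By \eqref{Tlip}, $0\le T(x)-x/\sigma_*-\Theta(x)\le C$. Put $d_j=\Theta(0)+j$. The bounded intervals $I_j=\{x\le0:d_j\le\Theta(x)<d_j+1\}$, $j\ge0$, cover $]-\infty,0]$. So \eqref{goal} follows by summation from
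\begin{equation}\label{block}
\int_{I_j}e^{\ell y}f(y)\,dy\le Ce^{-\kappa d_j}.
\end{equation}
By \eqref{Tsmall}, this bound holds on any part of $I_j$ of bounded length. We may therefore suppose that $I_j$, with endpoints $x_1<x_2$, is long.

Let $\xi(t)=\sigma_*(t-d_j)+5$, and define $t_1,t_2$ by $\xi(t_1)=x_1+D$ and $\xi(t_2)=x_2$. For a large constant $D$ we have $t_1\ge T(x_1+1)+1$. Moreover, $T(x)\ge t$ for $x\in I_j$ with $x\ge\xi(t)-5$. By \eqref{Tlip} and \eqref{Tsmall}, Lemma \ref{mass} applies with a constant $C_0$ depending only on $m$ and $F$. Since $N(t_1)\ge0$ and $N(t_2)\le\sigma_*(t_2-t_1)+D$, we obtain
\[
C\ge\int_{t_1}^{t_2}\!\int_{\xi-4}^\xi u\,dx\,dt\ge\frac12\int_{t_1}^{t_2}e^{\kappa t}\int_{\xi-3}^{\xi-1}f\,dy\,dt\ge c\,e^{\kappa d_j}\int_{x_1+D}^{x_2-3}e^{\ell y}f\,dy .
\]
The middle inequality is \eqref{grow}, where the minimum is the second term because $t<T(\xi-2)$. This proves \eqref{block}.
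\end{proof}

\section{Selection of waves and formation of shocks}\label{sec4}

Let $f_n\in\X$ be nonzero, and suppose that $t_n=-\kappa^{-1}\log P_{f_n}(0)\to\infty$. The main example is $f_n=f(x_n+\cdot)$. Along a subsequence, $S_{t_n+t}f_n$ converges to a solution $v$ defined for all $t\in\R$, and the probability measures $e^{\kappa t_n-\ell|y|}f_n\,dy$ converge to some $\pi$ on $[-\infty,+\infty]$. We call $(v,\pi)$ a \emph{limit pair}. Put $\mu=e^{\ell|y|}\pi|_\R$. Then $e^{\kappa t_n}P_{f_n}(x)$ converges to
\[
P_\pi(x)=\int_\R e^{-\ell|x-y|}\,d\mu(y)+\pi(\{-\infty\})e^{-\ell x}+\pi(\{+\infty\})e^{\ell x}.
\]
With $Z=e^{\kappa t}P_\pi(x)$ and a new $\gamma$, part i) and \eqref{trace} give
\begin{gather}
v\le CZ^\gamma,\qquad 1-v\le CZ^{-\gamma},\label{l1}\\
\Big|\int v(t,y)\psi(y-x)\,dy-e^{\kappa t}\int\psi(y-x)\,d\mu(y)\Big|\le C_\psi Z^{1+\theta}.\label{l2}
\end{gather}
If $\pi=\pi^\sigma$, then $Z=e^{-\lambda\xi}$, where from now on $\xi=x-\sigma t$.

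\subsection{Two Liouville theorems}

\begin{proposition}\label{L1}
If $(v,\delta_{-\infty})$ is a limit pair, then $v$ is a translate of $U_*(x-\sigma_*t)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit at $t=-\infty$.} We have $v(t)\prec H(t')$ for all $t'$, so $v(t)\prec U_*$ by Lemma \ref{heav}. The mass $M(t)=\int(v-U_*(\xi))\,dx$ is bounded by \eqref{l1}, and $M'=\int F(v)-\sigma_*\ge0$ by \eqref{distr}. Translate $v$ so that $M(-\infty)=0$. Every limit of $v(t+s,x+\sigma_*s)$ as $s\to-\infty$ has $M\equiv0$. Hence there are $s_n\to-\infty$ such that $g_n=v(s_n,\cdot+\sigma_*s_n)$ converges to some $w\prec U_*$ with $\int F(w)=\sigma_*$.

By \eqref{distr} and the positivity of $F$, the functions $w$ and $U_*$ have the same distribution of values in $]0,1[$. Let $x_0$ be the essential infimum of $\{w<\omega\}$. The relation $w\prec U_*$ gives $\omega\le w\le U_*(\cdot-x_0)$ to the left of $x_0$. Equality of the distributions forces $w=U_*(\cdot-x_0)$ there, and $w\in\{0,1\}$ to the right. If $w=1$ on a set of positive measure, $w\prec U_*$ would give $w=1$ near $+\infty$, contrary to \eqref{l1}. So $w=U_*(\cdot-x_0)$, and $x_0=0$ because $M(-\infty)=0$. Thus $\|g_n-U_*\|_1\to0$.

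\emph{Step 2: the front cannot advance.} Since $\mu=0$, \eqref{l2} gives $\int_h^\infty g_n\le Ce^{-\ell(1+\theta)h}$. For $h$ large we have $g_n<\omega$ on $]h-1,h[$, and so $g_n\le U_*(\cdot-h)$ on $]-\infty,h[$. Consequently there are $\delta_n\to0$ such that
\[
\int\big(g_n-U_*(\cdot-h)\big)^+\le\delta_ne^{-\ell(1+\theta/2)h}\qquad(h\ge0).
\]
Apply Proposition \ref{barrier} to the datum $g_n(b-|x-b|)$, with $V$ the wave and $k=\delta_ne^{-\ell\theta h/2}$, and let $b\to\infty$. We obtain $\int(v-U_*(\xi-C\delta_n))^+dx\le C\delta_n$ for all $t\ge s_n$. Hence $v\le U_*(\xi)$. Since $M\ge0$, equality holds.
\end{proof}

\begin{proposition}\label{L2}
If $\sigma>\sigma_*$ and $(v,\pi^\sigma)$ is a limit pair, then $v=U_\sigma(x-\sigma t)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $v/U_\sigma(\xi)\to1$ as $\xi\to+\infty$, uniformly in $t$.} For $0<h\le1$, let $v_h$ and $\zeta_h$ be the averages over $[x,x+h]$ of $v$ and of $A_\sigma e^{-\lambda\xi}$. Approximating an indicator function from both sides in \eqref{l2}, we see that $v_h/\zeta_h\to1$ as $\xi\to\infty$, uniformly in $t$. By \eqref{l1} and Lemma \ref{visco}(b), there is $\beta>0$ such that a smooth function $\varphi$ touching $v_h$ from above at a point with $\xi\ge0$ satisfies there
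\begin{equation}\label{vh}
\varphi_t-\kappa\varphi\le Ce^{-2\beta\xi}\big(|\varphi|+|\varphi_x|+|\varphi_{xx}|\big).
\end{equation}
Let $R$ be large, independently of $h$, and let $C_1=(1+A_\sigma)e^{(\lambda+\beta)R}$. We claim that, for $0<\delta<1$,
\begin{equation}\label{ptw}
|v_h-\zeta_h|\le\delta\zeta_h+C_1e^{-(\lambda+\beta)\xi}\qquad(\xi\ge R).
\end{equation}
Suppose that the upper bound fails. For small $\eta>0$, the function
\[
\big(v_h-(1+\delta)\zeta_h\big)e^{(\lambda+\beta)\xi}-\eta\sqrt{1+t^2}
\]
then attains a maximum $Q_0>C_1$ over $\{\xi\ge R\}$, at a point where $\xi>R$. Put $Q=Q_0+\eta\sqrt{1+t^2}\ge1$ and $\varphi=(1+\delta)\zeta_h+Qe^{-(\lambda+\beta)\xi}$. Since $\kappa=\sigma\lambda$, \eqref{vh} gives $\sigma\beta Q-\eta\le CQe^{-\beta R}$. This is false for $R$ large and $\eta$ small. The lower bound is proved in the same way. Now let $h,\delta\to0$ in \eqref{ptw}.

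\emph{Step 2: two enclosing profiles.} Fix $\delta>0$. By Step 1, $U_\sigma(\xi+\delta)\le v\le U_\sigma(\xi-\delta)$ for $\xi\ge R_0$. Every point $x$ passes through the strip $R_0\le\xi\le R_0+2$ at some time. Hence Lemma \ref{point}(d) gives $v\ge c>0$ for all $\xi\le R_0+1$. Choose $R>R_0$ with $U_\sigma(R+\delta)\le c$, and define
\[
g_+(\xi)=\begin{cases}1,&\xi<R,\\U_\sigma(\xi-\delta),&\xi\ge R,\end{cases}\qquad
g_-(\xi)=\begin{cases}U_\sigma\big(R+\delta-\eta(-\xi-R')^+\big),&\xi<R,\\U_\sigma(\xi+\delta),&\xi\ge R.\end{cases}
\]
The function $1-U_\sigma$ decays no faster than exponentially. So for $\eta\in\,]0,1[$ small and $R'$ large, \eqref{l1} gives $g_-(\xi)\le v\le g_+(\xi)$ for all $t$. Also $g_-\prec U_\sigma\prec g_+$.

\emph{Step 3: their evolution.} Let $w(t)=S_tg_+$. The function
\[
D(t,s)=Y_{w(t)}(s)-\sigma t-\delta-Y_{U_\sigma}(s)
\]
is nonnegative and nondecreasing in $s$. By the mass balance and \eqref{prod},
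\[
0\le\int\big(w(t)-U_\sigma(\xi-\delta)\big)\,dx=C-\int_0^t\!\int_0^1F\,dD(t',\cdot)\,dt' .
\]
Along some sequence $t_n\to\infty$, the oscillation of $D(t_n,\cdot)$ on compact subsets of $]0,1[$ therefore tends to zero.

Next, $P_{g_+}(x)\le Ce^{-\lambda x}$ because $\lambda<\ell$. By \eqref{trace} and the monotonicity of $w$, we have $w/U_\sigma(\xi-\delta)\to1$ as $\xi\to\infty$, uniformly in $t\ge0$. Equivalently, $D(t,s)\to0$ as $s\to0$, uniformly in $t$. Hence $D(t_n,s)\to0$ for each $s$.

Comparison from time $t-t_n$ gives $v(t,\sigma t+\xi)\le w(t_n,\sigma t_n+\xi)\to U_\sigma(\xi-\delta)$. The same argument for $g_-$, with the signs reversed, gives $v\ge U_\sigma(\xi+\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{Selection, uniqueness and basins of attraction}

\begin{proof}[Proof of Theorem \ref{main} ii) and v)]
If $\pi_x\to\pi^\sigma$, then $P_f(x+1)/P_f(x)\to e^{-\lambda}$, so $\tau(x)\to\infty$. Propositions \ref{L1} and \ref{L2} then identify the limit points.

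Conversely, let $(v,\pi)$ be a limit pair in which $v$ is a function of $x-\sigma t$, for any $\sigma>0$. By \eqref{l1} its profile tends to $1$ at $-\infty$ and to $0$ at $+\infty$. Using \eqref{l1} again, $P_\pi(x)e^{\lambda x}$ is bounded above and below on $\R$. Therefore $\lambda\le\ell$ and $\pi(\{+\infty\})=0$, and also $\pi(\{-\infty\})=0$ if $\lambda<\ell$. By \eqref{l2}, $\mu=\lim_{t\to-\infty}e^{-\kappa t}v(t)$. It follows that $e^{\lambda x}\mu$ is translation invariant, so $\mu$ is a multiple of $e^{-\lambda x}dx$. If $\lambda=\ell$ this multiple is zero, because $\pi$ is finite. In all cases $\pi=\pi^\sigma$, which completes ii).

For v), take $f_n=f(\cdot+\sigma n)$, so that $S_{n+t}f_n=f(\cdot-\sigma t)$. As $f$ is neither $0$ nor $1$, part i) shows that $t_n-n$ is bounded. A time translate of $f(x-\sigma t)$ thus belongs to a limit pair. By \eqref{l1}, $\sigma\ne0$, and after a reflection $\sigma>0$. The preceding paragraph and the two Liouville theorems give the conclusion.
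\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
(1) Take $h=0$. Under the tail condition, $e^{\lambda x}f(x+y)\,dy$ converges vaguely to $A_\sigma e^{-\lambda y}dy$, and its mass on $[y,y+1]$ is at most $Ce^{-\lambda y}$ for all $y$. Since $\lambda<\ell$, we get $e^{\lambda x}P_f(x)\to1$ and $\pi_x\to\pi^\sigma$. Thus $\tau(x)=x/\sigma+o(1)$, and ii) gives the convergence.

Conversely, suppose that $u(t,\cdot+\sigma t)\to U_\sigma$. By i), $\tau(x)-x/\sigma$ is bounded as $x\to\infty$. If it tends to $d$ along a sequence, the corresponding limit in ii) is $U_\sigma(y-\sigma(t+d))$. Hence $\pi_x\to\pi^\sigma$, and then $d=0$. It follows that $e^{\lambda x}\int_x^{x+1}f\to\int_0^1A_\sigma e^{-\lambda y}dy$. Summing over unit intervals gives the tail condition.

(2) If the convergence holds, then $\tau(x)-x/\sigma_*$ is bounded as $x\to\infty$, by i). Hence $\int_{-\infty}^xe^{\ell y}f\le e^{\ell x}P_f(x)\le C$.

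Conversely, suppose that the integral is finite. Then $e^{\ell x}P_f(x)\to\int_\R e^{\ell y}f$ and $\pi_x\to\delta_{-\infty}$. By ii), each limit point of $u(t,\cdot+\sigma_*t)$ has the form $U_*(\cdot-h)$, and it remains to show that $h$ is unique. By i), Lemma \ref{mass} applies with $x_1=0$, $t_1=1$, $t_2=\infty$ and the line $\sigma_*t+D$, for $D$ large. The function $N(t)-\sigma_*t$ is bounded above and is nondecreasing up to an integrable error, so it converges. Along a sequence with limit $U_*(\cdot-h)$, part i) and dominated convergence show that its limit is
\[
D-4-\int\big(1-U_*(y-h)\big)\chi(D-y)\,dy .
\]
This expression is strictly increasing in $h$.
\end{proof}

\subsection{Formation of shocks}
Convergence to a discontinuous function does not by itself produce jumps. They are forced by the saturation. At most $s^m$ units of mass per unit time can cross a level $s$ at a point of continuity, while the limiting shock carries more.

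\begin{proof}[Proof of Theorem \ref{main} iv)]
The function $\tau$ is continuous and tends to infinity, so every large time has the form $\tau(x)$. By ii), it suffices to consider solutions $u_n$ converging to a translate of the wave, on the time interval $[0,1]$. We may pass to subsequences.

Write $u^\pm=u^\pm(\sigma)$ and $s=(u^++u^-)/2$. For $p\le s\le q$, let $Q(p,q)$ be the value at $s$ of the chord of $r\mapsto r^m$ over $[p,q]$, with $Q(s,s)=s^m$. This function is continuous. By strict convexity, its maximum over $[u^-,s]\times[s,u^+]$ is attained only at $(u^-,u^+)$.

\emph{Step 1: the average transport across level $s$.} Let $z_n$ be the flux of $u_n$ and $R_n(t,x)=\int_x^0F(u_n(t))$. By the equation there is a locally Lipschitz function $W_n$ with
\[
\partial_xW_n=s-u_n,\qquad\partial_tW_n=-z_n+R_n,\qquad W_n(0,0)=0 .
\]
A weak limit of $z_n$ has the same $x$-derivative as the flux of the wave, and both vanish at $+\infty$, so they coincide. Thus $W_n$ and $R_n$ converge locally uniformly to the corresponding functions $W$ and $R$ for the wave.

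The function $W(t,\cdot)$ has a unique minimum, at the position $x(t)$ of the shock. Let $J$ be a compact interval containing $x([0,1])$ in its interior. Let $N_n(t)=\min_JW_n(t,\cdot)$, attained at $x_n(t)$. Then $N_n$ is Lipschitz, and uniformly on $[0,1]$ we have $x_n\to x$ and $N_n\to N:=W(t,x(t))$. Computing on the left side of the shock,
\begin{equation}\label{Nlim}
N'=(u^+)^m-\sigma(u^+-s)+R(t,x(t))=Q(u^-,u^+)+R(t,x(t)).
\end{equation}

\emph{Step 2: the instantaneous transport.} Let $p_n(t)$ and $q_n(t)$ be the essential lower and upper limits of $u_n(t,\cdot)$ at $x_n(t)$. By minimality, $p_n\le s\le q_n$. By Lemma \ref{point}(b), $p_n\ge u^--o(1)$ and $q_n\le u^++o(1)$, uniformly in $t$.

Fix $t$, and let $\varsigma$ be the slope of the chord over $[p_n,q_n]$, or of the tangent if $p_n=q_n$. Given $\eta>0$, Lemma \ref{point}(a) shows that $p_n-\eta\le u_n\le q_n+\eta$ near $(t,x_n(t))$ at times later than $t$. Almost everywhere in that region,
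\[
(\partial_t+\varsigma\partial_x)W_n\le u_n^m-\varsigma(u_n-s)+R_n\le Q(p_n,q_n)+R_n+C\eta .
\]
Since $W_n$ is Lipschitz, this can be integrated along the line of speed $\varsigma$ issuing from $(t,x_n(t))$. Hence, for a.e.\ $t$,
\[
N_n'(t)-R(t,x(t))\le Q(p_n,q_n)+o(1)\le Q(u^-,u^+)+o(1),
\]
with errors uniform in $t$. By \eqref{Nlim}, the integral of the left side over $[0,1]$ tends to $Q(u^-,u^+)$. The left side therefore converges to this value in measure. It follows that $(p_n,q_n)$ is within $\delta$ of $(u^-,u^+)$ outside a set of times whose measure tends to zero.

Finally, $u_n(t)^{m+1}\in BV_{\rm loc}$ for a.e.\ $t$, so the one-sided limits exist. By minimality the left limit is $q_n$ and the right limit is $p_n$.
\end{proof}

\section{Appendix: the flow on bounded data}

For $0<\eps\le1$ and $f\in\X$, let $u^\eps$ solve the uniformly parabolic problem
\begin{equation}\label{visc}
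u_t=z^\eps_x+F(u),\qquad z^\eps=a(u,u_x)+\eps u_x,\qquad u(0)=f .
\end{equation}
We take the following fact from the existence theory: \emph{if $f\in\X\cap L^1$, then $u^\eps$ converges in $C([0,T];L^1)$ to the entropy solution.} Indeed, the resolvent of the diffusion operator is constructed in \cite{ACM1} as the limit of the resolvents with flux $a(u,p)+\eps p$. The entropy solution is the associated semigroup solution \cite{ACM2,ACM3}. Convergence of resolvents implies convergence of semigroup solutions \cite{BP}, also after a Lipschitz perturbation.

Direct computation gives, for $0<u\le1$,
\[
|a|\le u^m,\quad 0\le a_p\le u^{m-1},\quad|a_u|\le mu^{m-1},\quad pa_u\ge0,\quad pa\ge u^m(|p|-1)^+ .
\]
Hence the difference of the fluxes of two solutions $u,v$ of \eqref{visc} is $A(u-v)_x+B(u-v)$, where
\begin{equation}\label{AB}
\eps\le A\le M^{m-1}+\eps,\qquad|B|\le mM^{m-1},\qquad M=\max(u,v).
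\end{equation}
A single solution satisfies $u_t=Au_{xx}+Bu_x+F(u)$, with the same bounds.

\begin{lemma}\label{flow}
For every $f\in\X$, $u^\eps$ converges in $C([0,T];L^1_{\rm loc})$ to a limit $u(t)=S_tf$. The following hold.
\begin{itemize}
\item[(a)] $S_t$ is an order preserving semigroup that commutes with translations and reflections. It preserves nonincreasing functions of $x$ and nonincreasing functions of $|x|$. For $-\infty\le p<q\le\infty$ and $R>0$,
\begin{equation}\label{loc}
\int_p^q|S_tf-S_tg|\le e^{Lt}\int_{p-R}^{q+R}|f-g|+2e^{Ct-R}.
\end{equation}
\item[(b)] $u_t=z_x+F(u)$ with $|z|\le u^m$. If $Q\subset\{t\ge1\}$ is a rectangle and $Q'$ is its $1$-neighborhood, then $\iint_Qz^2\le C\iint_{Q'}(1-u)^2$.
\item[(c)] $u(t)^{m+1}\in BV_{\rm loc}$ for a.e.\ $t$. Every sequence of solutions has a subsequence that converges to a solution in $C(]0,\infty[;L^1_{\rm loc})$.
\item[(d)] If $f-g\in L^1$, where $g$ is $0$ or $\1_{x<0}$, then $\frac d{dt}\int(u-g)=\int F(u)$.
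\item[(e)] If $f-g$ has sign pattern $(-,+)$, with $f,g\in\X$, then so does $S_tf-S_tg$.
\item[(f)] $S_tU_\sigma=U_\sigma(\cdot-\sigma t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $f\ge g$, with equality on $]p-R,\infty[$. For the corresponding viscous solutions, $D=\int_x^\infty(u^\eps-v^\eps)$ satisfies $D_t\le AD_{xx}+BD_x+LD$ and $D(0,x)\le e^{p-R-x}$. By \eqref{AB} and the maximum principle, $D(t,p)\le e^{Ct-R}$. Unordered data are enclosed between their minimum and maximum, and the right end is treated by reflection. Together with the $L^1$ contraction this proves \eqref{loc} for \eqref{visc}, uniformly in $\eps$. Convergence for all $f\in\X$ follows by truncation, and (a) is inherited from \eqref{visc}.

Multiply \eqref{visc} by $(1-u)\psi^2$, with $\psi$ a cutoff function. Since $(z^\eps)^2\le2z^\eps u_x$, we get
\[
\iint z^\eps u_x\psi^2\le C\iint(1-u)^2\big(|\psi\psi_t|+\psi_x^2\big).
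\]
So $\eps u^\eps_x\to0$ in $L^2_{\rm loc}$, and (b) holds for a weak limit $z$ of $z^\eps$. The same estimate bounds $\partial_xu^{m+1}$ locally as a measure. Together with the equation and \eqref{loc}, this gives (c). In (d), the tails of $u-g$ are uniformly integrable on bounded time intervals by \eqref{loc}, and the flux vanishes at infinity by (b).

For smooth positive data and $\eps>0$, (e) is Sturm's theorem for the linear equation satisfied by the difference \cite{An}. It passes to limits.

Finally, \cite[Theorem 4.5(ii)]{CCCSS} states that an integrable entropy solution stays below a $BV_{\rm loc}$ entropy supersolution with null flux at infinity if it starts below it. Applied to truncations of $U_\sigma$, it gives $S_tU_\sigma\le U_\sigma(\cdot-\sigma t)$. Both sides satisfy the mass balance (d), so Gronwall's lemma gives equality.
\end{proof}

\begin{lemma}\label{point}
Let $u$ be a solution, $k\in[0,1]$, and let $w$ be $(u-k)^+$ or $(k-u)^+$.
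\begin{itemize}
\item[(a)] If $r\le1$ and $w(t_0)\le\delta$ for $|x-x_0|\le r$, then for $t\ge t_0$,
\[
w(t,x)\le\delta+r^{-2}\big((x-x_0)^2+C(t-t_0)\big).
\]
\item[(b)] If $0<r\le\min(1,t)$, then $w(t,x)^{m+2}\le Cr^{-4}\int_{t-r}^t\int_{x-r}^{x+r}w$.
\item[(c)] If $u(0)\ge\frac12$ on $[-R,R]$, then $1-u\le e^{-\gamma t}+2e^{Ct+|x|-R}$.
\item[(d)] For small $\eta>0$, the function $\varphi=\eta((1-x^2)^+)^2$ satisfies $S_t\varphi\ge\varphi$.
\end{itemize}
Parts (a) and (b) also hold for \eqref{visc}, uniformly in $\eps$. In particular, suppose that solutions of either equation converge in $L^1_{\rm loc}$ to a function that is at most (at least) $k$ in an open set. Then they are at most $k+o(1)$ (at least $k-o(1)$) on its compact subsets.
\end{lemma}

\begin{proof}
It suffices to argue for \eqref{visc}. Part (a) is the maximum principle with \eqref{AB}.

For (b), call the double integral $I$, and put $J=[x-r/2,x+r/2]$ and $4\delta=w(t,x)$. Test the equation with $\pm w$ times a cutoff, using $|a|\le1$ and integrating the viscous term by parts once more. This gives
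\[
\int_{t-r/2}^t\int_{J\cap\{w>0\}}a\,u_x\le Cr^{-2}I .
\]
By (a), at each time in $[t-c\delta r^2,t]$ we have $w>3\delta$ somewhere in $J$. Either $w\ge\delta$ throughout $J$, or there is a subinterval $J'$ on which $\delta\le w\le2\delta$ and both values are attained. In the second case $u\ge\delta$ on $J'$, so $\int_{J'}a\,u_x\ge\delta^m(\delta-|J'|)$, while $\delta|J'|\le\int_Jw$. In both cases
\[
\delta^{m+1}\le\int_{J\cap\{w>0\}}a\,u_x+r^{-1}\int_Jw .
\]
Integrating over these times proves (b).

For (c), compare $1-u$ with $\frac12e^{-\gamma t}+2e^{Ct-R}\cosh x$. At a contact point with $u\ge\frac14$, use $F(u)\ge\gamma(1-u)$. At any other contact point the second term exceeds $\frac14$, and its growth suffices.

For (d), the inequality $pa_u\ge0$ gives $(a(\varphi,\varphi')+\eps\varphi')'\ge(a_p+\eps)\varphi''$. Where $\varphi''<0$ we have $\varphi\ge4\eta/9$ and $|\varphi''|\le4\eta$. Hence $\varphi$ is a stationary subsolution when $\eta$ and $\eps$ are small.
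\end{proof}

\begin{lemma}\label{visco}
Let $u$ be a solution and $t>0$.
\begin{itemize}
\item[(a)] Suppose that $u$ is even about $b$. If $\varphi\in C^1$ touches $W=\int_x^bu$ from above at $(t,x)$, relative to earlier times, then $\varphi_t\le|\varphi_x|^m+\int_x^bF(u)$ at that point.
\item[(b)] Suppose that $u\le M\le1$ near $\{t\}\times[x,x+h]$. If a smooth function $\varphi$ touches $h^{-1}\int_x^{x+h}u$ at $(t,x)$ from above (sign $+$) or from below (sign $-$), then at that point
\[
\pm(\varphi_t-\kappa\varphi)\le CM^{\min(\alpha,m-1)}\big(|\varphi|+|\varphi_x|+|\varphi_{xx}|\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the viscous primitive satisfies $W_t\le|W_x|^m+\eps W_{xx}+\int_x^bF(u^\eps)$. In (b), apply \eqref{AB} to $u^\eps$ and $u^\eps(t,\cdot+h)$. The viscous average $w$ satisfies
\[
w_t=Aw_{xx}+Bw_x+h^{-1}\int_x^{x+h}F(u^\eps),
\]
and $u^\eps\le M+o(1)$ nearby by Lemma \ref{point}. Primitives and averages converge locally uniformly. The conclusions follow from the stability of viscosity inequalities \cite{CIL}, together with the standard fact that they persist at the final time of a cylinder.
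\end{proof}

\end{document}
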